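\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\Pr}{{\mathbb{P}}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}

\begin{document}

\title{The Compulsive Gambler Process on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place an agent with one unit of money at each vertex of an $r$-regular graph, and let
neighbors, when they meet, stake everything on a fair game. Aldous, Lanoue and Salez showed
that on the tree the density of agents who stay solvent is asymptotic to $2/r$ as
$r \to \infty$, and conjectured that this is asymptotically the largest possible density.
We prove that the largest possible density is asymptotic to $c^*/r$, for a constant with
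$2.45 < c^* \le 20$. So the conjecture is false, but has the right order of magnitude.
The upper bound $20/r$ holds at every vertex of every $r$-regular graph. We also show that
$2/r$ is the correct asymptotic for all graphs with few $4$-cycles, and that among
vertex-transitive bipartite graphs it is the asymptotic {\em minimum}.
\end{abstract}

\section{Introduction}

The {\em compulsive gambler} (CG) process is an interacting particle system introduced by
Aldous, Lanoue and Salez \cite{ALS}, and extended to continuous space by Lanoue
\cite{Lanoue}. We study its simple form on a finite $r$-regular graph $G$ with $n$ vertices,
without loops or multiple edges. Each vertex holds an agent with initial fortune $1$, and each
edge carries an independent rate-$1$ Poisson process of meetings. If two agents with positive
fortunes $x$ and $y$ meet, the first takes all of $x+y$ with probability $x/(x+y)$, and
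otherwise the second does. Play ends when the {\em solvent} agents, those who still have money,
form an independent set $\TT$. Write
\[ \rho(G) := n^{-1}\,\Ex|\TT| , \qquad
   a^*(r) := \sup_{(G_n)} \limsup_{n} \rho(G_n), \]
the supremum being over sequences of connected $r$-regular graphs with $n \to \infty$.

It is shown in \cite{ALS} that $\Pr(v \in \TT) \ge 1/(r+1)$ for every vertex $v$, and that
this lower bound on $\rho(G)$ is asymptotically sharp. At the other extreme, an analysis of
the $r$-regular tree there gives $a^*(r) \ge (2-o(1))/r$. The authors conjecture that
$a^*(r) \sim 2/r$, so that tree-like graphs would leave the most agents solvent. They give no
complementary upper bound, and we know of no later one.

\subsection{Results}

Our first result determines the order of the survival probability on every regular graph.

\begin{Theorem}\label{T:upper}
For every $r \ge 1$, every $r$-regular graph and every vertex $v$,
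\[ \Pr(v \in \TT) \le 20/r . \]
\end{Theorem}

The second shows that $r\,a^*(r)$ converges, and that the limit is not $2$. The
{\em blow-up} $G[k]$ is obtained by replacing each vertex of $G$ by $k$ copies, two copies
being adjacent when the original vertices were. For instance $K_2[k] = K_{k,k}$.

\begin{Theorem}\label{T:limit}
(i) For each $r \ge 1$ and each $r$-regular graph $G$, the limit
$c(G) := \lim_{k} rk\,\rho(G[k])$ exists. Moreover
\[ \lim_{r \to \infty} r\,a^*(r) = c^* := \sup_G c(G) \le 20 , \]
the supremum being over regular graphs of all degrees $r \ge 1$.\\
(ii) $\displaystyle c^* \ge c(K_2) \ge 2 \Big/ \int_0^1 (1-t^2)\,e^{(1-t^2)/4}\,dt > 2.45$.
\end{Theorem}

The excess over $2$ comes from $4$-cycles. Let $A$ be the adjacency matrix of $G$ and put
\[ \kappa(G) := \frac{\tr A^4}{n r^3} \in (0,1] , \]
the normalized number of closed walks of length $4$.

\begin{Theorem}\label{T:cycles}
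Let $G_r$ be $r$-regular graphs, with $r \to \infty$.\\
(i) If $\kappa(G_r) \to 0$ then $r\rho(G_r) \to 2$.\\
(ii) If the $G_r$ are bipartite and vertex-transitive then
\[ r\rho(G_r) \ge 2 + c_0\,\kappa(G_r) - o(1) \]
for a numerical constant $c_0 > 0$. So for such graphs $r\rho(G_r) \to 2$ if and only if
$\kappa(G_r) \to 0$.
\end{Theorem}

Part (i) applies whenever distinct vertices have $o(r)$ common neighbors, for instance to
hypercubes and to tori of growing dimension.

\subsection{Techniques}

We start from the {\em token process} of \cite{ALS}, in which games are decided by a random
ranking of the agents. We construct it in order of rank instead of in order of time (section
\ref{sec:rank}). An agent of high rank is unlikely to survive provided her lower-ranked
neighbors live long enough to meet her. In section \ref{sec:upper} we show that at short
times these lifetimes behave as on a tree, whatever the graph, and that this remains true
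after conditioning on the rare event that she survives. The function with which we compare
comes from the explicit solution in \cite{ALS} for the Poisson--Galton--Watson tree.

Large-degree limits are described by a Poisson model (section \ref{sec:poisson}), to which
we apply a covariance identity of Last and Penrose \cite{LP}. The lower bounds (section
\ref{sec:bip}) use negative correlation between the two sides of a bipartite graph. The idea
of using such correlations to compare with the tree is due to Penrose and Sudbury \cite{PS},
who applied it to random sequential adsorption. We also borrow their counting of monotone
paths. The variant of our process in which a fair coin decides each game is the annihilation
process of \cite{PS}, recently studied in \cite{Krapivsky}.

\subsection{Directions for future research}

\paragraph{The value of $c^*$.} We have not determined $c^*$, and neither numerical bound is
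optimized. We conjecture that $c^* = c(K_2)$, that is, that complete bipartite graphs are
asymptotically extremal. For the mean density of the hard-core model, the extremality of
$K_{r,r}$ is a theorem \cite{DJPR}.

\paragraph{General bipartite graphs.} We do not know whether Theorem \ref{T:cycles}(ii) holds
without vertex-transitivity.

\section{The token process in order of rank}\label{sec:rank}

We use the following result of \cite{ALS}. Rank the agents uniformly at random, independently
of the meetings, and award each game to the player of lower rank. Then the fortunes evolve as
the CG process.

Only the first meeting across an edge can produce a game. After a deterministic time-change,
the first meeting times $\tau_{uv}$ are independent Uniform$(0,1)$. We take the ranks $U_v$ to
be independent Uniform$(0,r)$. Define the {\em lifetime} of $v$ recursively by
\begin{equation}\label{life}
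D_v := \min\big( \{1\} \cup \{\tau_{uv} : u \sim v,\ U_u < U_v,\ \tau_{uv} < D_u\} \big),
\end{equation}
so that $v \in \TT$ if and only if $D_v = 1$. Throughout, $s$ and $\sigma$ denote ranks and
$t \in [0,1]$ denotes time. At rank $s$, say that $u$ has {\em arrived} if $U_u \le s$, and is
{\em waiting} otherwise. Let $N_v(s)$ be the number of arrived neighbors of $v$, and put
\begin{gather*}
H_v(s,t) := \sum_{u \sim v,\ U_u \le s} t \wedge D_u , \qquad
P_v(s,t) := \prod_{u \sim v,\ U_u \le s} (1 - t \wedge D_u), \\
\Lambda_v(s,t) := \frac{1}{r-s} \sum_{u \sim v,\ U_u > s} \int_0^t P_u(s,t')\,dt' , \qquad
p_v(s,t) := \Ex[P_v(s,t) \mid U_v > s].
\end{gather*}

Let $s$ increase through $[0,r)$ and reveal the lifetime of each agent when she arrives.
The meeting times between an agent and her lower-ranked neighbors are independent of everything
revealed before her arrival. So by (\ref{life}) we obtain a Markov jump process:
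\begin{quote}
each waiting agent $u$ arrives at rate $1/(r-s)$, and on arrival receives a lifetime with
conditional law $\Pr(D_u \ge t) = P_u(s-,t)$.
\end{quote}

\begin{lemma}\label{L:basic}
(i) $M_v(s,t) := H_v(s,t) - \int_0^s \Lambda_v(\sigma,t)\,d\sigma$ is a martingale in $s$.\\
(ii) $r\,\Pr(v \in \TT) = \int_0^r p_v(s,1)\,ds$, and
\[ -\partial_s\, p_v(s,t) = \Ex[P_v(s,t)\Lambda_v(s,t) \mid U_v > s]. \]
(iii) $0 \le e^{-H_v(s,t)} - P_v(s,t) \le t$.
\end{lemma}

\begin{proof}
When a neighbor $u$ arrives, $H_v$ increases by $x_u := t \wedge D_u$ and $P_v$ is multiplied
by $1-x_u$. The conditional mean of $x_u$ is $\int_0^t P_u(s-,t')\,dt'$. This gives (i). It
also gives (ii), because conditioning on $U_v > s$ or on $U_v = s$ yields, before rank $s$,
the process in which $v$ never arrives. For (iii),
\[ 1 \ge P_v e^{H_v} = \prod_u (1-x_u)e^{x_u} \ge \prod_u (1-x_u^2) \ge 1 - tH_v , \]
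and $H_v e^{-H_v} \le 1$.
\end{proof}

\section{The upper bound}\label{sec:upper}

By Lemma \ref{L:basic}(ii) we need an integrable bound on $p_v(s,1)$. We first obtain a bound
of order $1/s$, and then improve the exponent for large $s$.

\subsection{A supermartingale}

\begin{lemma}\label{L:crude}
For $0 < s < r$ we have $p_v(s,1) \le \frac{1}{s} + \frac{1}{2r-s}$.
\end{lemma}

\begin{proof}
Work with the process in which $v$ never arrives, and write $P = P_v(s,1)$ and
$p = \Ex P = p_v(s,1)$. Let $W$ be the set of waiting neighbors of $v$, and put
\[ m = |W|, \qquad k = r-m, \qquad n_u = N_u(s)+1, \qquad S = \sum_{u \in W} n_u . \]
The mean lifetime that $u \in W$ would receive on arriving now is
\begin{equation}\label{meanlife}
\int_0^1 P_u(s,t)\,dt \ge \int_0^1 (1-t)^{N_u(s)}\,dt = 1/n_u .
\end{equation}
We claim that $J := P\,(S + k^2/2)$ is a supermartingale. It is constant once $m=0$, so
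suppose $m \ge 1$. For a waiting agent $w \ne v$, let $\delta_w$ be her number of neighbors in
$W$. Then $\sum_w \delta_w = \sum_{u \in W}(r - n_u) = mr - S$. The arrival of $w \notin W$
increases $J$ by $P\delta_w$. By (\ref{meanlife}), after the arrival of $u \in W$ the mean
value of $J$ is at most
\[ P\Big[ \big(1 - \tfrac{1}{n_u}\big)\big(S - n_u + \tfrac{(k+1)^2}{2}\big) + \delta_u \Big]. \]
Since $\sum_{u \in W} 1/n_u \ge m^2/S$, the drift of $J$ is at most $P/(r-s)$ times
\begin{multline*}
mr - 2S + m\big(k+\tfrac32\big) - \Big(S + \frac{(k+1)^2}{2}\Big)\frac{m^2}{S} \\
= m\big(2k+\tfrac32\big) - 2S - \frac{m^2(k+1)^2}{2S}
\ \le\ m\big(2k+\tfrac32\big) - 2m(k+1) \ \le\ 0 .
\end{multline*}
This proves the claim, and so $\Ex J \le r$.

Now use (\ref{meanlife}) together with $1/n_u \ge 2p - p^2 n_u$ and $2pk \le 2 + p^2k^2/2$:
\[ (r-s)\Lambda_v(s,1) \ge 2pm - p^2 S \ge 2pr - 2 - p^2(S + k^2/2). \]
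Multiplying by $P$ and taking expectations gives $-(r-s)p' \ge rp^2 - 2p$. Equivalently,
$(1/p - r/2)/(r-s)^2$ is nondecreasing in $s$. Its initial value exceeds $-1/(2r)$, so
$1/p \ge s(2r-s)/(2r)$, which is the assertion.
\end{proof}

\subsection{Comparison with the tree at short times}

Define
\[ h(s,t) := 2\log(1+st/2), \qquad \pi(s,t) := e^{-h(s,t)} = (1+st/2)^{-2} , \]
so that $\partial_s h(s,t) = \int_0^t \pi(s,t')\,dt'$. These are the analogs of $H_v$ and
$P_v$ on a tree of large degree. The next lemma is stated for a changed measure, which will
represent conditioning on survival.

\begin{lemma}\label{L:tilt}
Let $10^6 \le s \le r/5$, and let $\Pr^*$ be any probability measure whose density with respect
to $\Pr$ is at most $s^{3/2}/2$. Then for every vertex $v$,
\[ \Ex^* \Lambda_v(s,6/s) > \frac{5}{4s} . \]
\end{lemma}

\begin{proof}
We first bound the noise. Take $\sigma \le s$, $t \in (0,1]$ and any vertex $u$, and let $X$
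be either $M_u(\sigma,t)/t$ or $N_u(\sigma) - \sigma$. The first is a compensated sum of jumps
in $[0,1]$ which occur at total rate at most $r/(r-s) \le 5/4$. The second is a centered
Binomial$(r,\sigma/r)$ variable. In both cases the usual exponential moment bound gives
\[ \Ex e^{\pm\theta X} \le \exp\big( \tfrac54 s\,(e^\theta - 1 - \theta) \big), \quad \theta > 0 . \]
By Jensen's inequality and the hypothesis on $\Pr^*$,
\[ \theta\,\Ex^*|X| \le \log \Ex^* e^{\theta|X|}
   \le \tfrac32 \log s + \tfrac54 s\,(e^\theta - 1 - \theta). \]
Taking $\theta = 1/150$ and using $s \ge 10^6$,
\begin{equation}\label{noise}
\Ex^*|X| \le 225\log s + 0.0042\,s \le s/125 .
\end{equation}

Next we bound the propagation of this noise. Since $u$ has $r - N_u(\sigma)$ waiting neighbors,
\begin{multline}\label{split}
\Lambda_u(\sigma,t) - \int_0^t \pi(\sigma,t')\,dt'
= \frac{\sigma - N_u(\sigma)}{r-\sigma} \int_0^t \pi(\sigma,t')\,dt' \\
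+ \frac{1}{r-\sigma} \sum_{w \sim u,\ U_w > \sigma} \int_0^t (P_w - \pi)(\sigma,t')\,dt' .
\end{multline}
Put $F(\sigma,t) := t + \max_u \Ex^*|H_u(\sigma,t) - h(\sigma,t)|$. By Lemma
\ref{L:basic}(iii) we have $\Ex^*|P_w - \pi| \le F$ for every $w$. Now $H_u - h$ equals $M_u$
plus the integral of (\ref{split}) over rank. Using (\ref{noise}) and $r - \sigma \ge 4s$,
\[ F(\sigma,t) \le \gamma t + \frac54 \int_0^\sigma\!\!\int_0^t F(\sigma',t')\,dt'\,d\sigma' ,
   \qquad \gamma := 1 + \frac{s}{125} + \frac{s}{500} = 1 + \frac{s}{100} . \]
Since $F$ is bounded, we may iterate this inequality to obtain
\[ F(s,t) \le \gamma t\,\Phi(5st/4), \qquad \Phi(x) := \sum_{j \ge 0} \frac{x^j}{j!\,(j+1)!} . \]
The function $(\Phi(x) - 1 - x/2)/x^2$ is increasing and $\Phi(7.5) < 14$, so
$\Phi(x) \le 1 + x/2 + x^2/6$ on $[0,7.5]$. Hence for $0 \le y \le 6$,
\[ \Phi(5y/4) \le 1 + \tfrac58 y + \tfrac{25}{96} y^2 \le (1+y/2)^2 . \]
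Therefore $\pi(s,t)F(s,t) \le \gamma t$ for $t \le 6/s$.

Finally, convexity of the exponential and Lemma \ref{L:basic}(iii) give
$\pi - P_w \le \pi\,|H_w - h| + t$, so
\[ \Ex^*\big(\pi(s,t) - P_w(s,t)\big)^+ \le (\gamma+1)t , \qquad t \le 6/s . \]
Apply (\ref{split}) with $u=v$, $\sigma = s$ and $t = 6/s$. Because
$\int_0^{6/s} \pi(s,t')\,dt' = 3/(2s)$, we get
\[ s\,\Ex^*\Lambda_v(s,6/s) \ \ge\ \frac32\Big(1 - \frac{1}{500}\Big)
   - \frac54\,(\gamma+1)\,\frac{18}{s} \ =\ 1.272 - \frac{45}{s} \ >\ \frac54 . \qedhere \]
\end{proof}

\begin{corollary}\label{C:tail}
For $t \in (0,1]$ let $s_t := \max(10^6, 6/t)$. There is a constant $C_t$, depending only on
$t$ and with $C_1 = 36$, such that
\[ p_v(s,t) \le C_t\,s^{-5/4}, \qquad s_t \le s \le r/5 . \]
Moreover
\begin{equation}\label{tail}
\int_s^r p_v(\sigma,1)\,d\sigma \le 144\,s^{-1/4}, \qquad 10^6 \le s \le r/5 .
\end{equation}
\end{corollary}

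\begin{proof}
Put $f(s) = s^{5/4}p_v(s,t)$, and suppose $f(s) \ge 1$ at some $s \in [s_t, r/5]$. The variable
$Q := \ind_{\{U_v > s\}}P_v(s,t)$ lies in $[0,1]$ and has mean at least $\frac45 s^{-5/4}$. So
Lemma \ref{L:tilt} applies to the measure $\Pr^*$ with density $Q/\Ex Q$. By Lemma
\ref{L:basic}(ii),
\[ -\partial_s \log p_v(s,t) = \Ex^*\Lambda_v(s,t) \ge \Ex^*\Lambda_v(s,6/s) > \frac{5}{4s} , \]
that is, $f'(s) < 0$. It follows that $f \le \max(1,f(s_t)) \le s_t^{5/4}$ on $[s_t, r/5]$.
For $t = 1$, Lemma \ref{L:crude} gives $f(10^6) \le \frac{10}{9}\cdot 10^{3/2} < 36$. Since
$p_v(\cdot,1)$ is nonincreasing, the integral in (\ref{tail}) is at most
\[ \int_s^{r/5} 36\,\sigma^{-5/4}\,d\sigma + \tfrac{4r}{5}\cdot 36\,(r/5)^{-5/4}
   = 144\,s^{-1/4} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
By Lemma \ref{L:crude} we have $p_v(s,1) \le \min(1,1/s) + 1/(2r-s)$. If $r < 5\cdot 10^6$,
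integrating gives $r\Pr(v \in \TT) \le 1 + \log(2r) < 18$. Otherwise use this bound for
$s \le 10^6$ and (\ref{tail}) for the rest:
\[ r\,\Pr(v \in \TT) \le 1 + \log 10^6 + \log\tfrac{10}{9} + 144\cdot 10^{-3/2} < 19.5 . \qedhere \]
\end{proof}

\section{The Poisson model}\label{sec:poisson}

Fix an $r$-regular graph $G$, with $r \ge 1$, and now call its vertices {\em sites}. In the
{\em Poisson model}, each site holds infinitely many agents, whose ranks form a rate-$1/r$
Poisson process on $(0,\infty)$, independently for different sites. Two agents are neighbors
when their sites are adjacent. Each pair of neighbors has an independent Uniform$(0,1)$
meeting time, and lifetimes are defined by (\ref{life}). From now on $P_v(s,t)$ denotes the
product of $1 - t \wedge D$ over the agents of rank at most $s$ at sites adjacent to $v$, and
\[ q_v(s,t) := \Ex P_v(s,t). \]

\subsection{Existence of the limit}

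\begin{lemma}\label{L:blowup}
We have $q_v(s,t) \le C_t s^{-5/4}$ for $s \ge s_t$. The limit $c(G)$ exists, and
\[ c(G) = \frac1n \sum_v \int_0^\infty q_v(s,1)\,ds \le 20, \qquad c(G[k]) = c(G) . \]
\end{lemma}

\begin{proof}
In $G[k]$, the $k$ copies of a site have independent Uniform$(0,rk)$ ranks. As $k \to \infty$,
those ranks which lie in a fixed interval $[0,s]$ converge in total variation to a rate-$1/r$
Poisson process. So $p_{v'}(s,t) \to q_v(s,t)$ for a copy $v'$ of $v$. The bound on $q_v$ now
follows from Corollary \ref{C:tail}, the formula for $c(G)$ from Lemma \ref{L:basic}(ii) and
(\ref{tail}), and the bound $20$ from Theorem \ref{T:upper}. The last identity holds because
$G[k][j] = G[kj]$.
\end{proof}

When the degree is large, no blow-up is needed, and a small proportion of the edges can be
ignored.

\begin{lemma}\label{L:approx}
Let $G$ be $r$-regular and let $G'$ be an $r'$-regular spanning subgraph of $G$. Then
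$|r\rho(G) - c(G')| \to 0$ as $r \to \infty$ and $r'/r \to 1$, uniformly in $G$ and $G'$.
\end{lemma}

\begin{proof}
Give each site $u$ a rate-$1/r$ Poisson process of agents, and let $E_u$ be the rank of the
first. Using all the agents and the edges of $G'$ gives the Poisson model on $G'$, with ranks
multiplied by $r/r'$. Using only the first agents and all the edges of $G$ gives the CG process
on $G$, with $U_u = r(1 - e^{-E_u/r})$. Use the same meeting times in both.

Condition on $E_v = s$, and consider the paths in $G$ which start from $v$ and along which $E$
decreases. The expected number with $j$ steps is at most $s^j/j!$. The expected number of these
whose last edge is outside $G'$ is at most $(1 - r'/r)s^j/j!$. Given the first agents, each
site has a second agent of rank below $s$ with probability at most $s/r$. So, outside an event
of probability at most $e^s(1 - r'/r + s/r)$, all these paths lie in $G'$ and no site on them
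has such a second agent. In that case the recursion (\ref{life}) for the first agent at $v$ is
the same in the two models. In the Poisson model, the condition that $v$ has no agent of rank
below $s$ fails with probability at most $s/r$. Writing $q'_v$ for the function associated with
$G'$, we conclude that
\[ \big| p_v\big(r(1-e^{-s/r}),1\big) - q'_v(sr'/r,1) \big| \le e^s\,(1 - r'/r + 2s/r). \]
Integrate over a fixed bounded interval of $s$, on which both changes of variable have
derivative tending uniformly to $1$. The remaining parts of the integrals are uniformly small,
by (\ref{tail}) and Lemma \ref{L:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}(i)]
Lemma \ref{L:approx} with $G' = G$ gives $\limsup_r r\,a^*(r) \le c^*$. For the converse, fix
a $d$-regular graph $G$. We may assume it is connected, since $c(G)$ is a weighted average over
components. For large $r$ write $r = dk + j$ with $2 \le j \le d+1$, and take any connected
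$j$-regular graph $F$. The Cartesian product of $G[k]$ and $F$ is connected and $r$-regular,
and has a spanning subgraph consisting of disjoint copies of $G[k]$. By Lemmas \ref{L:blowup}
and \ref{L:approx} its density is $(c(G) + o(1))/r$, uniformly in $F$. Since $F$ can be
arbitrarily large, $\liminf_r r\,a^*(r) \ge c(G)$.
\end{proof}

\subsection{A covariance identity}\label{sec:cov}

There is a second construction of the Poisson model. Give each agent an independent
Uniform$(0,1)$ mark. In order of rank, assign to the agent with site $v$, rank $s$ and mark
$\xi$ the lifetime
\begin{equation}\label{marks}
D = \max\{ t \in [0,1] : P_v(s-,t) \ge \xi \} .
\end{equation}
Then $D \ge t$ with conditional probability $P_v(s-,t)$, so the lifetimes have the same joint
law as before. They are now functions of a single Poisson process $\omega$ of triples
$(v,s,\xi)$.

For a bounded function $F$ of $\omega$, let $\nabla_{x,\sigma,\xi}F$ be the conditional
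expectation of $F(\omega + \delta_{(x,\sigma,\xi)}) - F(\omega)$ given the points of $\omega$
of rank less than $\sigma$. Theorem 1.5 of \cite{LP} says that, for two such functions,
\begin{equation}\label{cov}
\cov(F,F') = \frac1r \sum_x \int_0^\infty\!\!\int_0^1
\Ex\big[ \nabla_{x,\sigma,\xi}F \ \nabla_{x,\sigma,\xi}F' \big]\,d\xi\,d\sigma .
\end{equation}

\subsection{Graphs with few 4-cycles}

\begin{proof}[Proof of Theorem \ref{T:cycles}(i)]
Adding an agent at site $x$ with rank $\sigma$ can change $P_u(s,t)$ only if $\sigma \le s$ and
there are $j \ge 0$ agents, with increasing ranks in $(\sigma,s]$, whose sites form a walk
$x \sim x_1 \sim \dots \sim x_j \sim u$. Such chains are independent of the agents of rank
below $\sigma$. Bounding by their expected number,
\[ |\nabla_{x,\sigma,\xi}P_u(s,t)| \le \sum_{j \ge 0} (A^{j+1})_{xu}\frac{(s/r)^j}{j!}
   = (Ae^{sA/r})_{xu} . \]
So by (\ref{cov}),
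\[ |\cov(P_v(s,t),P_u(s,t'))| \le \tfrac{s}{r}\,(A^2e^{2sA/r})_{uv} . \]
The eigenvalues of $A$ lie in $[-r,r]$, so the average of this bound over the edges $uv$ is
\[ \frac{s}{nr^2}\,\tr(A^3e^{2sA/r})
   \le \frac{se^{2s}}{nr^2}\sqrt{\tr A^2\ \tr A^4} = se^{2s}\sqrt{\kappa(G)} . \]
Now compare the equations
\begin{align*}
-\partial_s q_v(s,t) &= \frac1r \sum_{u \sim v} \int_0^t \Ex[P_v(s,t)P_u(s,t')]\,dt' , \\
-\partial_s \pi(s,t) &= \int_0^t \pi(s,t)\,\pi(s,t')\,dt' .
\end{align*}
For $g(s) := \sup_t n^{-1}\sum_v |q_v(s,t) - \pi(s,t)|$ they give
\[ g(s) \le s^2e^{2s}\sqrt{\kappa(G)} + 2\int_0^s g(\sigma)\,d\sigma , \]
and hence $g(s) \le s^2e^{4s}\sqrt{\kappa(G)}$ by Gronwall's inequality. If
$\kappa(G_r) \to 0$, then Lemma \ref{L:blowup} and dominated convergence give
$c(G_r) \to \int_0^\infty \pi(s,1)\,ds = 2$. Lemma \ref{L:approx} completes the proof.
\end{proof}

\section{The bipartite setting}\label{sec:bip}

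Consider the Poisson model on a bipartite $r$-regular graph $G$. For $t \in (0,1]$, let
$Z_v(t)$ be the number of agents at site $v$ with lifetime at least $t$, and let
\[ Y_v(t) := \int_0^\infty P_v(s,t)\,ds . \]
By the Mecke formula for Poisson processes, $r\,\Ex Z_v(t) = \Ex Y_v(t)$. By Lemma
\ref{L:blowup}, this is bounded by a constant depending only on $t$.

\subsection{Negative correlation}

The next lemma uses the construction of section \ref{sec:cov}.

\begin{lemma}\label{L:mono}
(i) Adding an agent at a site $x$ weakly increases $P_v(s,t)$ for sites $v$ on the same side as
$x$, and weakly decreases it for sites on the other side. If $v \sim x$, and the new agent has
rank at most $s$ and lifetime at least $t$, then the new value of $P_v(s,t)$ is at most $1-t$
times the old value.\\
(ii) For $u \sim v$ we have $\cov(P_u(s,t),P_v(s',t)) \le 0$ for all $s,s'$, and
\[ r^2\,\Ex[Z_u(t)Z_v(t)] \le (1-t)\,\Ex[Y_u(t)Y_v(t)] \le (1-t)\,\Ex Y_u(t)\ \Ex Y_v(t) . \]
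(iii) Assertion (ii) and the identity $r\,\Ex Z_v(t) = \Ex Y_v(t)$ remain true if a fixed site
holds one extra agent, of rank $0$ and lifetime $1$, who is not counted in the variables $Z$.
\end{lemma}

\begin{proof}
By (\ref{marks}), each lifetime is a nonincreasing function of the lifetimes of the lower-ranked
neighbors, where an absent agent counts as having lifetime $0$. By induction in order of rank,
the addition weakly lengthens all lifetimes on the side of $x$ and weakly shortens all those on
the other side. This gives the first claim in (i). In the second, $P_v(s,t)$ also acquires the
new factor $1-t$.

By (i), the integrand in (\ref{cov}) is nonpositive for $F = P_u(s,t)$ and $F' = P_v(s',t)$.
This gives the covariance inequality and, after integrating over $s$ and $s'$, the last
inequality in (ii).

By the two-point Mecke formula, $r^2\,\Ex[Z_u(t)Z_v(t)]$ is the integral over $s,s'$ of the
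probability that two agents, added at $(u,s)$ and $(v,s')$ with independent uniform marks, both
have lifetime at least $t$. Suppose $s < s'$, the other case being symmetric, and condition on
$\omega$. The first agent has lifetime at least $t$ with probability $P_u(s,t)$. If she does,
then by (i) the second does with probability at most $(1-t)P_v(s',t)$. This proves (ii). None
of these arguments is affected by the extra agent in (iii).
\end{proof}

Suppose now that $G$ is also vertex-transitive, and write $\mu(t) := \Ex Y_v(t)$. Then
$\mu(1) = c(G)$, and $\mu(0+) = \infty$ by monotone convergence. In the construction by meeting
times, two neighbors who are both solvent at time $t$ have not yet met. They do so at rate
$1/(1-t)$, and then exactly one of them is ruined. Apply this to the agents of rank at most $s$
and let $s \to \infty$ in the integrated form. The expected number of solvent agents is
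$n\mu(t)/r$, so $\mu$ is absolutely continuous on each interval $[\varepsilon,1]$, with
\begin{equation}\label{ode}
-\mu'(t) = \frac{r}{n(1-t)} \sum_{\text{edges } uv} \Ex[Z_u(t)Z_v(t)] \quad \text{a.e.}
\end{equation}

\subsection{The complete bipartite graph}

For $G = K_2$, Lemma \ref{L:mono}(ii) and (\ref{ode}) give $-\mu' \le \mu^2/2$ and hence
$\mu(1) \ge 2$. We gain more by first conditioning on the site of the lowest-ranked agent.

\begin{proof}[Proof of Theorem \ref{T:limit}(ii)]
Here $r=1$ and there are two sites $u,v$. The sum and the product of $Z_u$ and $Z_v$ are
symmetric, so to compute their means we may suppose that the lowest-ranked agent is at $u$. She
has lifetime $1$. The later agents, with ranks measured from hers, again form two rate-$1$
Poisson processes, so we are in the setting of Lemma \ref{L:mono}(iii).

Fix $t \in (0,1)$ and write $z = 1-t$ and $\mu = \mu(t)$. Let $\alpha$ and $\beta$ be the
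expected numbers of later agents with lifetime at least $t$, at $u$ and at $v$ respectively.
Then
\[ 1 + \alpha + \beta = 2\mu, \qquad \beta \le z\mu, \qquad
   \Ex[Z_u(t)Z_v(t)] \le \beta + z\alpha\beta . \]
The first relation counts the solvent agents. The second is Lemma \ref{L:mono}(i), comparing
the model with the extra agent to the model without her. In the third, $\beta$ counts the pairs
which contain the extra agent, and Lemma \ref{L:mono}(iii) bounds the other pairs.

The function $\beta \mapsto \beta + z(2\mu - 1 - \beta)\beta$ has derivative
$t + 2z(\mu - \beta)$, so it is increasing on $[0,\mu]$. Evaluating it at $\beta = z\mu$,
\[ \Ex[Z_u(t)Z_v(t)] \le z\mu\,\big( t + (1-t^2)\mu \big). \]
By (\ref{ode}), the function $w = 1/\mu$ therefore satisfies
\[ 2w' \le tw + 1 - t^2, \qquad w(0+) = 0 . \]
Multiplying by $e^{-t^2/4}$ and integrating,
\[ \frac{2}{c(K_2)} = 2w(1) \le \int_0^1 (1-t^2)\,e^{(1-t^2)/4}\,dt . \]
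Since $e^x \le 1 + x + x^2/2 + x^3/5$ on $[0,1/4]$, the integral is at most
\[ \frac23 + \frac14\cdot\frac{8}{15} + \frac{1}{32}\cdot\frac{16}{35}
   + \frac{1}{320}\cdot\frac{128}{315} < 0.816 , \]
and $2/0.816 > 2.45$.
\end{proof}

\subsection{Vertex-transitive bipartite graphs}

It remains to show that $4$-cycles make the negative correlation strict. Write
\[ \Gamma(t) := -\frac{2}{nr} \sum_{\text{edges } uv} \cov(Y_u(t),Y_v(t)) \ \ge 0 . \]

\begin{lemma}\label{L:strict}
For $1/2 \le t \le 1$ we have $\Gamma(t) \ge e^{-15}\kappa(G)/16$.
\end{lemma}

\begin{proof}
Fix an edge $uv$ and $s,s' \in [2,3]$. In formula (\ref{cov}) for
$\cov(P_u(s,t),P_v(s',t))$ all terms are nonpositive, and we keep only those with $x \sim u$
and $\sigma \le 1$. For these, by Lemma \ref{L:mono}(i), the added agent can only decrease
$P_u$ and increase $P_v$.

Let $B$ be the event that no site adjacent to $x$ or to $u$ holds an agent of rank below
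$\sigma$. On $B$ the added agent has lifetime $1$. If moreover no site adjacent to $u$ holds an
agent of rank in $[\sigma,3]$, the addition changes $P_u(s,t)$ from $1$ to $1-t$. So
\[ -\nabla_{x,\sigma,\xi}P_u(s,t) \ge te^{-3} \quad \text{on } B . \]

For a common neighbor $y$ of $x$ and $v$, let $B_y$ be the following event: the sites adjacent
to at least one of $x,u,v,y$ hold in total exactly one agent of rank at most $3$, and she is at
$y$ with rank in $(1,2)$. The events $B_y$ are disjoint, are contained in $B$, and each has
probability at least $e^{-12}/r$. On $B_y$, the addition changes the lifetime of the agent at
$y$ from $1$ to a Uniform$(0,1)$ variable, which raises $P_v(s',t)$ by $t^2/2$ on average. So
\[ \Ex\big[ \ind_B\,\nabla_{x,\sigma,\xi}P_v(s',t) \big] \ge \frac{t^2e^{-12}}{2r}\,(A^2)_{xv} . \]
Substituting both bounds into (\ref{cov}),
\[ -\cov(P_u(s,t),P_v(s',t)) \ge \frac{t^3e^{-15}}{2r^2}\,(A^3)_{uv} . \]
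Integrate over $s,s' \in [2,3]$, recalling that the covariance is nonpositive for all other
$s,s'$. The average of $(A^3)_{uv}/r^2$ over the edges is $\kappa(G)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cycles}(ii)]
By (\ref{ode}) and Lemma \ref{L:mono}(ii) we have $-\mu' \le (\mu^2 - \Gamma)/2$. Divide by
$\mu^2$ and integrate. Since $\mu$ is nonincreasing, Lemma \ref{L:strict} gives
\[ \frac{1}{c(G)} \le \frac12 - \frac12\int_0^1 \frac{\Gamma(t)}{\mu(t)^2}\,dt
   \le \frac12 - \frac{e^{-15}\,\kappa(G)}{64\,\mu(1/2)^2} . \]
By Lemma \ref{L:blowup}, $\mu(1/2)$ is bounded by a numerical constant. Hence
$c(G) \ge 2 + c_0\kappa(G)$ for a numerical constant $c_0 > 0$. Lemma \ref{L:approx} transfers
this bound to $r\rho(G_r)$, and the final assertion follows by combining it with part (i).
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALS}
D.~Aldous, D.~Lanoue and J.~Salez, \emph{The compulsive gambler process},
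Electron. J. Probab. \textbf{20} (2015), no.~35, 1--18. arXiv:1406.1214.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, \emph{Independent sets, matchings, and
occupancy fractions}, J. London Math. Soc. \textbf{96} (2017), 47--66.

\bibitem{Krapivsky}
P.~L.~Krapivsky, \emph{The winner takes it all}, arXiv:2606.16885 (2026).

\bibitem{Lanoue}
D.~Lanoue, \emph{The metric coalescent}, arXiv:1406.1131 (2014).

\bibitem{LP}
G.~Last and M.~D.~Penrose, \emph{Poisson process Fock space representation, chaos expansion and
covariance inequalities}, Probab. Theory Related Fields \textbf{150} (2011), 663--690.
arXiv:0909.3205.

\bibitem{PS}
M.~D.~Penrose and A.~Sudbury, \emph{Exact and approximate results for deposition and
annihilation processes on graphs}, Ann. Appl. Probab. \textbf{15} (2005), 853--889.

\end{thebibliography}

\end{document}
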